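\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
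\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}
\title{Real Hadamard Equiangular Tight Frames of Every Asymptotic Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equiangular tight frames (ETFs) are the arrangements of lines that meet the Welch bound.
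A real ETF is flat if its vectors have entries $\pm1$, and is Hadamard if its matrix consists of rows of a Hadamard matrix.
Real flat ETFs correspond to binary codes meeting the Grey-Rankin bound, and to a class of quasi-symmetric designs.
Their feasible parameters fall into families indexed by two coprime odd integers $p$ and $q$.
Up to complements, the examples in the literature all have $q=1$.
We construct infinitely many real Hadamard ETFs in each of a collection of these families whose ratios $p/q$ are dense in the positive reals.
Consequently, the ratio of size to length of a code meeting the Grey-Rankin bound can tend to any number that is at least $2$,
and the ratio of blocks to vertices of a quasi-symmetric design can tend to any number that is at least $1$.
The main tool is a theorem that turns a tight frame of $\set{0,\pm1}$-vectors for a subspace into an orthogonal basis of such vectors for a direct power of that subspace, while keeping prescribed primes out of their common weight.
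\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\bfPhi$ be a real $d\times n$ matrix with $n>d$ whose columns are nonzero and have equal norm.
Welch~\cite{Welch74} showed that the cosine of the smallest angle between the lines spanned by these columns is at least $[\frac{n-d}{d(n-1)}]^{\frac12}$.
Equality holds exactly when $\bfPhi\bfPhi^\rmT$ is a multiple of the identity and the off-diagonal entries of $\bfPhi^\rmT\bfPhi$ have a common modulus~\cite{StrohmerH03}.
The columns are then called an \textit{equiangular tight frame} (ETF) with \textit{parameters} $(d,n)$ and \textit{redundancy} $\frac nd$.
This paper concerns two classes of ETFs studied by Fickus, Jasper, Mixon and Peterson~\cite{FickusJMP17}:

\begin{definition}
A real ETF is \textit{flat} if every entry of $\bfPhi$ is $\pm1$.
It is \textit{Hadamard} if $\bfPhi$ consists of $d$ rows of a Hadamard matrix of size $n$.
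\end{definition}

These objects appear under several names.
The columns of a real flat ETF and their negatives form a self-complementary binary code that meets the \textit{Grey-Rankin bound}, and every such code arises this way~\cite{JasperMF14}.
When $1<d<n-1$, they are also equivalent to certain \textit{quasi-symmetric designs} (QSDs), that is, block designs in which distinct blocks meet in one of two numbers of vertices~\cite{McGuire97,FickusJMP17}.
Real Hadamard ETFs are a case of the \textit{balancedly splittable} Hadamard matrices of~\cite{KharaghaniS19,JedwabLS23}.
In each setting, the basic question is which parameters occur.

As we explain in the next section, a real flat ETF with $1<d<n-1$ has
\begin{equation}
\label{equation.parameters}
d=w(qu-1),\quad n=Kwu,
\qquad\text{where}\qquad
K=p+q,\quad u=\frac{Kw+p-q}{pq},
\end{equation}
for an even integer $w$ and divisors $p$ of $w-1$ and $q$ of $w+1$.
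We call $(p,q)$ its \textit{type}.
For a fixed type, the redundancy tends to $1+\frac pq$ as $w$ grows.

Very few types are known to occur.
Type $(1,1)$ gives $(d,n)=(w(2w-1),4w^2)$.
Flat ETFs with these parameters, and with the complementary parameters $(n-d,n)$, are constructed in~\cite{BrackenMW06,Bracken09,JasperMF14,FickusJMP17}.
The \textit{Kirkman ETFs} of~\cite{JasperMF14} come from resolvable Steiner systems with block size $K$ and have type $(K-1,1)$; a real one with $K=6$ is exhibited in~\cite{FickusJMP17}.
To our knowledge, the literature contains no others with $1<d<n-1$, and its Hadamard examples all have $n=4w^2$.
In particular, the redundancies of these examples accumulate only at integers.
Recent constructions of complex ETFs~\cite{Glazyrin26} and of abelian difference sets~\cite{Multiplier26} do not add to this list.
Indeed, the real ETFs obtained from character tables already have type $(1,1)$ up to complements~\cite{JasperMF14}.

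We show that real Hadamard ETFs exist in far greater variety.
Our main result (Theorem~\ref{theorem.main}) gives infinitely many of them of every type with $p\equiv q\bmod 8$ that satisfies one coprimality condition.
If the Hadamard conjecture holds, it gives them for all $w$ in an arithmetic progression, and needs only $p\equiv q\bmod 4$.
For example, type $(11,3)$ unconditionally yields infinitely many real Hadamard ETFs with
\begin{equation*}
d=\tfrac1{11}w(14w-3),\qquad n=\tfrac{14}{33}w(14w+8),
\end{equation*}
whose redundancies tend to $\frac{14}3$.
Enough types are covered that \textit{every} real number $\rho\geq1$ is, unconditionally, a limit of redundancies of real Hadamard ETFs (Corollary~\ref{corollary.dense}).

The outline of the construction is that of the Steiner and Kirkman ETFs of~\cite{GoethalsS70,FickusMT12,JasperMF14}, in the factored form given in~\cite{FickusJMP17}:
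a sparse matrix is multiplied on each side by a direct sum of Hadamard matrices.
There, the ETF receives one row of $K$ ones from each block of a design.
Here, that row is replaced by the space of coboundaries on the $q$-subsets of a $K$-set.
To obtain a Hadamard matrix, we need orthogonal bases of $\set{0,\pm1}$-vectors for this space and its complement.
Moreover, the weight of these vectors has to divide $Kw$, and so must be coprime to $pq$.
Producing such bases is the heart of the paper.

In the next section we derive~\eqref{equation.parameters} and state the known results that we use.
In Section~3 we prove a general theorem that converts tight frames into orthogonal bases.
In Section~4 we apply it to construct real Hadamard ETFs, and give the consequences for codes and designs.
Section~5 describes the cases that our method leaves open.

\section{Preliminaries}

From here on, vectors are rows.
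We write $\bfone$ and $\bfJ$ for all-ones vectors and matrices.
A vector or matrix is \textit{ternary} if its entries lie in $\set{0,\pm1}$, and the \textit{weight} of a ternary vector is its squared norm.
We begin with the parametrization used above.

\begin{proposition}
Suppose a real flat ETF has parameters $(d,n)$ with $1<d<n-1$, and let $w$ be the modulus of the inner product of two of its vectors.
Then $w$ is even, and \eqref{equation.parameters} holds for a unique pair of coprime positive integers $p$ and $q$.
These satisfy $p\mid w-1$ and $q\mid w+1$.
\end{proposition}

\begin{proof}
Equality in the Welch bound gives $w^2=\frac{d(n-d)}{n-1}$.
By~\cite[Corollary~3]{FickusJMP17}, which builds on~\cite{SustikTDH07}, $w$ is even and both $\alpha=\frac dw$ and $\beta=\frac{n-d}w$ are integers.
Now $\alpha\beta=n-1=w(\alpha+\beta)-1$, and so $(\alpha-w)(\beta-w)=w^2-1$.
Also $\frac\alpha w=\frac{n-1}{n-d}>1$.
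Write $\frac{\alpha-w}{w-1}=\frac qp$ in lowest terms, as~\eqref{equation.parameters} requires.
Then $p\mid w-1$, and $\beta-w=\frac pq(w+1)$ gives $q\mid w+1$.
Finally, $\alpha=qu-1$ and $\beta=pu+1$.
\end{proof}

For later use, note that when $w\geq1$, the quantities in~\eqref{equation.parameters} satisfy
\begin{equation}
\label{equation.counts}
Kw-1=(u-1)pq+(q-1)(p+1),\qquad qu-1\geq w,\qquad pu+1\geq w.
\end{equation}

A \textit{weighing matrix} of weight $k$ is a square ternary matrix $\bfW$ with $\bfW\bfW^\rmT=k\bfI$.
For every $k\geq1$, a standard example is
\begin{equation*}
\bfW_k:=\sum_{j=1}^k
\left[\begin{array}{rr}1&0\\0&-1\end{array}\right]^{\otimes(j-1)}
\otimes\left[\begin{array}{rr}0&1\\-1&0\end{array}\right]
\otimes\bfI_2^{\otimes(k-j)}.
\end{equation*}
The summands are anticommuting, skew-symmetric signed permutation matrices with disjoint supports.
Thus $\bfW_k$ is a skew-symmetric weighing matrix of weight $k$ and size $2^k$.

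We use three known facts about Hadamard matrices and primes.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item
For a prime $\ell\equiv3\bmod4$, there is a Hadamard matrix of size $\ell+1$.
If there is one of size $h>1$, then there is one of size $h(\ell+1)$ for every odd prime $\ell$~\cite{Paley33,Williamson44}.
\item
There is a constant $C$ such that a Hadamard matrix of size $2^sm$ exists whenever $m$ is odd and $s\geq\frac25\log_2m+C$~\cite{CraigenHK97}.
\item
If $Q$ ranges over integers whose prime factors lie in a fixed finite set, then every reduced residue class modulo $Q$ contains a prime that is $O(Q^3)$.
In fact, any exponent greater than $\frac{12}5$ is permitted~\cite{Iwaniec74,Chang14}.
\end{enumerate}

We also use Keevash's theorem on partite decompositions, in the special case of nearly complete graphs.
Consider a graph whose vertices are divided into parts, with edges allowed inside a part.
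Its \textit{edge vector} lists the number of edges between parts $i$ and $j$ for each $i\leq j$.
The \textit{degree vector} of a vertex lists its number of neighbors in each part.

\begin{proposition}[{\cite[Theorem~7.8]{Keevash18}; see also~\cite{Keevash19}}]
\label{proposition.Keevash}
Fix a graph $H$ with parts $P_1,P_2,P_3$ and a constant $C$, and let $v$ be sufficiently large.
Let $G$ be a graph with parts $P_1',P_2',P_3'$ of sizes between $v/C$ and $Cv$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
for all $i$ and $j$, if $H$ has no edge between parts $i$ and $j$ then neither does $G$, and otherwise each vertex of $P_i'$ is adjacent to all but at most $C$ vertices of $P_j'$;
\item
the edge vector of $G$ is an integer multiple of that of $H$;
\item
the degree vector of each vertex of $P_i'$ is an integer combination of those of vertices of $P_i$.
\end{enumerate}
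Then the edges of $G$ can be partitioned into copies of $H$, each of which maps $P_i$ into $P_i'$ for all $i$.
\end{proposition}

\section{Ternary orthogonal bases from ternary tight frames}

A subspace can have a ternary tight frame but no ternary orthogonal basis.
For example, $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$ form a tight frame for the plane $\bfone^\perp$ in $\bbQ^3$, and up to sign they are its only nonzero ternary vectors.
In this section we show that this obstacle disappears after passing to a direct sum of copies of the subspace.

Fix an odd positive integer $R$.
Let $\calO$ be the ring of rational numbers whose denominators are coprime to $R$.
The word \textit{unit} means a unit of $\calO$; in particular, $2$ is a unit.
We write $E^N$ for the orthogonal direct sum of $N$ copies of $E$.

\begin{theorem}
\label{theorem.basis}
Let $E$ be a nonzero subspace of $\bbQ^m$ whose orthogonal projection is
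\begin{equation}
\label{equation.frame}
\bfP=\sum_{\bfx\in\calX}c_\bfx\,\bfx^\rmT\bfx,
\end{equation}
where $\calX$ is a set of nonzero ternary vectors in $E$ and each $c_\bfx$ is a positive element of $\calO$.
Suppose that no prime factor of $R$ divides the weight of every member of $\calX$.
Then for some power of two $N$, the space $E^N$ has an orthogonal basis of ternary vectors that have a common weight, and this weight is coprime to $R$.
\end{theorem}

Call a vector in $E^N\oplus\bbQ^k$ \textit{tame} if each of its $N$ components in $E$ is a unit multiple of a possibly-zero ternary vector, and each of its $k$ remaining coordinates is zero or a unit.
Our first lemma shows that the unit multiples can be removed.

\begin{lemma}
\label{lemma.flatten}
If $E^N$ has a tame orthonormal basis, then for some power of two $L$, the space $E^{LN}$ has an orthogonal ternary basis with a common weight coprime to $R$.
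\end{lemma}

\begin{proof}
Multiply the basis by an integer $D$ coprime to $R$ that clears its denominators.
The $j$th component of the $i$th vector is then $m_{i,j}\bfx_{i,j}$, where $\bfx_{i,j}$ is ternary and $m_{i,j}$ is a positive integer coprime to $R$.

Fix a pair $(i_0,j_0)$, put $k=m_{i_0,j_0}$, and let $\bfW$ be the orthogonal matrix $k^{-\frac12}\bfW_k$.
Let $\xi,\eta\in\set{0,1}$ indicate whether $i=i_0$ and whether $j=j_0$, respectively, and consider
\begin{equation*}
(\bfW^{\xi}\otimes\bfI\otimes\bfW^{1-\xi})(\bfI\otimes\bfW^{\eta}\otimes\bfW^{-\eta})
=\bfW^{\xi}\otimes\bfW^{\eta}\otimes\bfW^{1-\xi-\eta}.
\end{equation*}
The first factor on the left depends only on $i$, and the second only on $j$.
The product is $k^{-\frac32}$ times a ternary matrix when $(i,j)=(i_0,j_0)$, and is $k^{-\frac12}$ times a ternary matrix otherwise.

Now take tensor products over all pairs $(i_0,j_0)$, and let $\mu=\prod_{i,j}m_{i,j}$.
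We obtain orthogonal matrices $\bfU_i$ and $\bfV_j$, whose size $L$ is a power of two, such that every $\mu^{\frac12}m_{i,j}\bfU_i\bfV_j$ is ternary.
The block matrix with $(i,j)$th block $\mu^{\frac12}m_{i,j}(\bfU_i\bfV_j)\otimes\bfx_{i,j}$ is therefore ternary.
Its $LN\dim E$ rows lie in $E^{LN}$, and the $(i,i')$th block of their Gram matrix is
\begin{equation*}
\mu\sum_j\ip{m_{i,j}\bfx_{i,j}}{m_{i',j}\bfx_{i',j}}\,\bfU_i^{}\bfU_{i'}^\rmT .
\end{equation*}
This is $\mu D^2\bfI$ if $i=i'$ and is $\bfzero$ otherwise.
\end{proof}

A \textit{Parseval frame} for a subspace $F$ is a finite sequence $\set{\bff_i}$ in $F$ for which $\sum_i\bff_i^\rmT\bff_i^{}$ is the projection onto $F$.
Appending a Naimark complement turns it into an orthonormal basis of a larger space.
The next lemma does this while preserving tameness.

\begin{lemma}
\label{lemma.complete}
If a subspace $F$ of $E^M$ has a tame Parseval frame, then $F^4\oplus\bbQ^k$ has a tame orthonormal basis for some $k\geq1$.
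\end{lemma}

\begin{proof}
The Gram matrix of the frame is a projection with entries in $\calO$.
Its kernel over $\calO$ is thus an orthogonal summand of the standard lattice, and so is unimodular.
Since $R$ is odd, a nonzero unimodular $\calO$-lattice has, for each prime $r\mid R$, a vector whose squared norm is nonzero modulo $r$.
By the Chinese remainder theorem, it has a vector whose squared norm is a unit.
Splitting off such vectors gives an orthogonal basis of the kernel whose squared norms are units.

The reciprocal of a positive unit is a sum of four squares in $\calO$, by Lagrange's theorem.
Multiplying by the corresponding $4\times4$ quaternion matrices gives an orthonormal basis over $\calO$ for four copies of the kernel.
Let these be the columns of $\bfY$, and let the rows of $\bfX$ be four copies of the frame, one in each summand of $F^4$.
The rows of $[\,\bfX\ \bfY\,]$ then form an orthonormal basis for the direct sum of $F^4$ and a coordinate space.
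It remains to repair the entries $y_{i,j}$ of $\bfY$, which lie in $\calO$ but need not be units.

For each $(i,j)$ choose $g_{i,j}\in\set{2,4}$ and a unit $z_{i,j}\in(0,1)$ such that
\begin{equation}
\label{equation.two units}
y_{i,j}-z_{i,j}\qquad\text{and}\qquad y_{i,j}+(g_{i,j}-1)z_{i,j}
\end{equation}
are units.
To see that this is possible, note that modulo a prime $r\geq5$, at most three values of $z_{i,j}$ are forbidden.
If $3\mid R$, take $g_{i,j}=2$ when $y_{i,j}\equiv0\bmod3$, and otherwise take $g_{i,j}=4$ and $z_{i,j}\equiv-y_{i,j}\bmod 3$.
Writing $z_{i,j}=\frac\alpha\beta$ in lowest terms, the matrix $\bfZ_{i,j}=\frac1\beta(\alpha\bfI+\bfW_{\beta^2-\alpha^2})$ is orthogonal.
Its entries are zero or units, and its first entry is $z_{i,j}$.

Let $\calG$ be an elementary abelian group of order $4^s$, large enough that its character group contains subgroups $\calC_{i,j}$ of orders $g_{i,j}$ with pairwise trivial intersections.
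Enlarge $[\,\bfX\ \bfY\,]$ by direct summands, and name some of the rows and columns as follows.
\begin{itemize}
\item
Name row $i$ of $[\,\bfX\ \bfY\,]$ by $(i,1)$ and column $j$ of $\bfY$ by $(j,1)$, where $1$ is the trivial character.
\item
For each $(i,j)$ and each nontrivial $\chi\in\calC_{i,j}$, add a copy of $\bfZ_{i,j}$.
Name its first row $(i,\chi)$ and its first column $(j,\chi)$.
\item
For each row name $(i,\chi)$ that is still unused, add a $1\times1$ identity matrix and give that name to its row, leaving its column unnamed.
Treat unused column names in the same way, leaving the row unnamed.
\end{itemize}
Now apply $2^{-s}$ times the character table of $\calG$ to each family of rows $(i,\cdot)$ and to each family of columns $(j,\cdot)$.
The rows remain an orthonormal basis.
For $\gamma,\gamma'\in\calG$, the entry in row $(i,\gamma)$ and column $(j,\gamma')$ is
\begin{equation*}
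4^{-s}\biggl[y_{i,j}+z_{i,j}\sum_{\chi\in\calC_{i,j}\setminus\set{1}}\chi(\gamma+\gamma')\biggr],
\end{equation*}
which is $4^{-s}$ times one of the units in~\eqref{equation.two units}.
An unnamed added column had at most one nonzero entry in the named rows, and an unnamed row had at most one in the named columns.
Their entries therefore remain zero or units.
Finally, the component of each row in $F^4$ is zero or $2^{-s}$ times a row of $\bfX$.
The basis is thus tame, and adding one more coordinate if necessary ensures $k\geq1$.
\end{proof}

To dispose of the $k$ extra coordinates, we will borrow them from other copies of $E$.
For this, we must split off a line without losing the tight frame on its complement.

\begin{lemma}
\label{lemma.split}
Suppose that in~\eqref{equation.frame}, some $\bfy\in\calX$ has weight $\theta$ coprime to $R$.
Then for some power of two $M$, the orthogonal complement $F$ of $\bfone\otimes\bfy$ in $E^M$ has a tame Parseval frame.
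\end{lemma}

\begin{proof}
A positive element $\frac\alpha\beta=\alpha\beta(\frac1\beta)^2$ of $\calO$ is a sum of squares of units.
It therefore suffices to write the projection onto $F$ as a combination of matrices $\bff^\rmT\bff$, with $\bff\in F$ tame and with positive coefficients in $\calO$.

Let $\bfPi=\frac1\theta\bfy^\rmT\bfy$.
Decreasing $c_\bfy$ slightly gives positive $c_\bfx'\in\calO$ and $\varepsilon\in\calO\cap(0,1)$ with $\sum_\bfx c_\bfx'\bfx^\rmT\bfx=\bfP-\varepsilon\bfPi$.
Write $\bfx=\bfx'+m_\bfx\bfy$, where $\bfx'\perp\bfy$ and $m_\bfx\in\calO$.
Then
\begin{equation}
\label{equation.moments}
\sum_\bfx c_\bfx'(\bfx')^\rmT\bfx'=\bfP-\bfPi,
\qquad
\sum_\bfx c_\bfx'm_\bfx\bfx'=\bfzero,
\qquad
\theta\sum_\bfx c_\bfx'm_\bfx^2=1-\varepsilon.
\end{equation}
Choose integers $\eta_\bfx$ such that both $m_\bfx\pm\eta_\bfx$ are units:
modulo each prime factor of $R$, take $\eta_\bfx\equiv1$ if $m_\bfx\equiv0$, and $\eta_\bfx\equiv0$ otherwise.
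Put $\kappa=\theta\sum_\bfx c_\bfx'\eta_\bfx^2$.

Let $M$ be a large power of two with $M\equiv4\bmod R$, so that $M-2$ is a unit.
Group the coordinates of $\bbQ^M$ into pairs.
Let $\bfA$ be the projection onto the vectors that are constant on each pair and sum to zero.
Let $\bfB$ be the projection onto the vectors that sum to zero on each pair.
The projection onto $F$ is then
\begin{equation}
\label{equation.target}
\bfI\otimes(\bfP-\bfPi)+(\bfA+\bfB)\otimes\bfPi.
\end{equation}

For each coordinate $j$, let $\bfdelta_j$ be the $j$th standard basis vector, and let $\bfa_j$ be the indicator of the coordinates outside the pair containing $j$.
Let $\bfs$ range over the vectors that vanish on that pair and equal $\pm(1,-1)$ on each other pair.
The vectors
\begin{align*}
\bff_{j,\bfx,\bfs}
&=\bfdelta_j\otimes\bfx-\tfrac1{M-2}(m_\bfx\bfa_j+\eta_\bfx\bfs)\otimes\bfy\\
&=\bfdelta_j\otimes\bfx'+m_\bfx\bigl(\bfdelta_j-\tfrac1{M-2}\bfa_j\bigr)\otimes\bfy-\tfrac{\eta_\bfx}{M-2}\,\bfs\otimes\bfy
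\end{align*}
are tame by the first expression, and lie in $F$ by the second.
Average $\bff_{j,\bfx,\bfs}^\rmT\bff_{j,\bfx,\bfs}^{}$ over $\bfs$, multiply by $c_\bfx'$, and sum over $\bfx$ and $j$.
The number of choices of $\bfs$ is a power of two, so the coefficients lie in $\calO$.
All cross terms vanish, by~\eqref{equation.moments} and the symmetry $\bfs\mapsto-\bfs$.
The matrix with rows $\bfdelta_j-\frac1{M-2}\bfa_j$ is $\frac M{M-2}\bfA+\bfB$, and the averages of $\bfs^\rmT\bfs$ sum over $j$ to $2(M-2)\bfB$.
The total is therefore
\begin{equation*}
\bfI\otimes(\bfP-\bfPi)
+(1-\varepsilon)\bigl(\tfrac M{M-2}\bigr)^2\bfA\otimes\bfPi
+\bigl(1-\varepsilon+\tfrac{2\kappa}{M-2}\bigr)\bfB\otimes\bfPi.
\end{equation*}

For large $M$, the last two coefficients are elements of $\calO$ that are less than $1$.
Now $2\bfB=\sum\bfz^\rmT\bfz$, where $\bfz$ ranges over the vectors $(1,-1)$ supported on a single pair.
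Similarly, $M\bfA=\sum\bfz^\rmT\bfz$, where $\bfz$ ranges, up to sign, over the differences of the indicators of two pairs.
Adding the tame vectors $\bfz\otimes\bfy$ with suitable positive coefficients in $\calO$ thus gives~\eqref{equation.target}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.basis}]
By hypothesis, there are $\bfx_1,\dotsc,\bfx_l\in\calX$, with repetition allowed, whose total weight is coprime to $R$.
Take a power of two $L\geq l$.
The outer products of the vectors $(\pm\bfx_1,\dotsc,\pm\bfx_l,\bfzero,\dotsc,\bfzero)\in E^L$ average to the block diagonal matrix with blocks $\bfx_i^\rmT\bfx_i^{}$ followed by zeros.
We can therefore include these vectors, with small coefficients, in the expansion~\eqref{equation.frame} for $E^L$.
After replacing $E$ with $E^L$, Lemma~\ref{lemma.split} applies.
It gives $E^M=F\oplus\bbQ\bfe$, where $\bfe$ is ternary of weight $\sigma$ coprime to $R$, and $F$ has a tame Parseval frame.

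Call $(i,j)$ \textit{good} if $F^i\oplus\bbQ^j$ has a tame orthonormal basis.
Sums of good pairs are good, $(0,1)$ is good, and some $(4,k)$ is good by Lemma~\ref{lemma.complete}.

Suppose $(i,j)$ is good, with basis $\bfb_1,\dotsc,\bfb_h$, where $h\geq j\geq 1$.
Take $k$ copies of this space.
For each $l\leq h$, take a new copy of the basis for $F^4\oplus\bbQ^k$, and substitute the $k$ copies of $\bfb_l$ for the standard basis of $\bbQ^k$.
These $k$ vectors lie in different summands, so the resulting vectors are tame.
Hence $(ki+4h,kj)$ is good, and the ratio $\frac ij$ has increased by at least $\frac4k$.
Starting from $(4,k)$ and repeating, we reach a good pair $(i,j)$ with $4\mid i$ and $i\geq2j$.

Write a large power of two as $N=iy+4x$ with $0\leq4x<i$.
Then $(N,jy+kx)$ is good, and $jy+kx\leq\frac N2+ki\leq N$.
So $(N,N)$ is good.

Take $2^\sigma$ copies of the basis for $F^N\oplus\bbQ^N$, and put $N'=2^\sigma N$.
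For each of the $N$ standard basis vectors of $\bbQ^N$, replace its $2^\sigma$ copies with the orthonormal rows of $\frac1\sigma\bfW_\sigma\otimes\bfe$, in new copies of $\bbQ\bfe$.
Each vector of our basis involves at most one of these $2^\sigma$ copies, so the result is a tame orthonormal basis for
\begin{equation*}
F^{N'}\oplus(\bbQ\bfe)^{N'}\subseteq E^{MN'}\oplus E^{MN'}.
\end{equation*}
Exchanging the two summands gives a tame orthonormal basis for its orthogonal complement $(\bbQ\bfe)^{N'}\oplus F^{N'}$.
Together they form one for $E^{2MN'}$, and Lemma~\ref{lemma.flatten} completes the proof.
\end{proof}

\section{Split weighing matrices and real Hadamard equiangular tight frames}

The following matrices will take the place of the blocks of a Steiner system.

\begin{definition}
A weighing matrix $\bfM$ of weight $\tau$ is \textit{$(q,K)$-split} if its rows are divided into two submatrices $\bfM_+$ and $\bfM_-$, possibly empty, such that
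\begin{equation*}
\tfrac K\tau\bfM_+^\rmT\bfM_+^{}=q\bfI+\bfS,
\end{equation*}
where $\bfS$ is ternary with zero diagonal.
The \textit{graph} of $\bfM$ has the columns of $\bfM$ as its vertices and the nonzero entries of $\bfS$ as its edges.
\end{definition}

For example, a Hadamard matrix of size $2$, divided into its two rows, is $(1,2)$-split, and its graph is a single edge.
In general, $(q\bfI+\bfS)^2=K(q\bfI+\bfS)$, and comparing diagonals shows that the graph is regular of degree $q(K-q)$.
Each column of $\bfM_+$ has weight $q\tau/K$, and each column of $\bfM_-$ has weight $(K-q)\tau/K$.
Also, $\bfW_k\otimes\bfM$ is $(q,K)$-split with weight $k\tau$.

\begin{proposition}
\label{proposition.split}
Let $0\leq a<b$ and $g\geq1$ be integers, and let $R$ be odd and coprime to $gb$.
Then there is a $(ga,gb)$-split weighing matrix whose weight is coprime to $R$ and whose size has no odd prime factors other than those of $\binom ba$.
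\end{proposition}

\begin{proof}
First let $g=1$.
If $a=0$, take $\bfM=\bfM_-=[1]$.
Otherwise, consider the simplex on $b$ vertices.
Let $\bfX$ and $\bfY$ be its signed incidence matrices whose columns are indexed by the $a$-subsets, and whose rows are indexed by the $(a-1)$-subsets and the $(a+1)$-subsets, respectively.
They satisfy the familiar identities
\begin{equation*}
\bfX\bfY^\rmT=\bfzero,\qquad\bfX^\rmT\bfX+\bfY^\rmT\bfY=b\bfI.
\end{equation*}
Their row spaces $E_+$ and $E_-$ are thus orthogonal complements, with projections $\frac1b\bfX^\rmT\bfX$ and $\frac1b\bfY^\rmT\bfY$.
Moreover, $\bfX^\rmT\bfX-a\bfI$ is ternary with zero diagonal.

We check that Theorem~\ref{theorem.basis} applies to both spaces.
Let $\bfZ$ be $\bfX$ or $\bfY$.
Its rows $\bfz_i$ have a common weight $\rho$, the supports of two rows share at most one position, and each row overlaps the same number $\delta$ of other rows.
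If $\delta=0$, then $\rho=b$ is coprime to $R$, and the rows themselves suffice.
Otherwise let $\bfT=\bfZ\bfZ^\rmT-\rho\bfI$.
The vectors $\bfz_i-\bfT(i,j)\bfz_j$ with $i<j$ and $\bfT(i,j)\neq0$ are ternary of weight $2\rho-2$, and their outer products sum to
\begin{equation*}
\bfZ^\rmT(\delta\bfI-\bfT)\bfZ=(\delta+\rho-b)\bfZ^\rmT\bfZ.
\end{equation*}
They can therefore be included in~\eqref{equation.frame}, with small coefficients, alongside the rows of $\bfZ$.
No odd prime divides both $\rho$ and $2\rho-2$, as required.

We obtain orthogonal ternary bases for powers of $E_+$ and $E_-$, with weights $\tau_+$ and $\tau_-$ coprime to $R$.
Tensor them with $\bfW_{\tau_-}$ and $\bfW_{\tau_+}$, respectively.
Then take direct sums until they are bases $\bfM_+$ of $E_+^N$ and $\bfM_-$ of $E_-^N$ for the same power of two $N$.
Together they form a weighing matrix $\bfM$ of weight $\tau=\tau_+\tau_-$ and size $N\binom ba$.
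It is $(a,b)$-split, since $\frac b\tau\bfM_+^\rmT\bfM_+^{}=\bfI_N\otimes\bfX^\rmT\bfX=a\bfI+\bfS$ with $\bfS$ ternary.

For general $g$, let $\bfw_1,\dotsc,\bfw_{2^g}$ be the rows of $\bfW_g$.
Let $\bfM^{(i)}$ be the tensor product of $2^g$ matrices, of which the $i$th is $\bfM$ and the others are identities of the same size.
Define $\bfM_+^{(i)}$ and $\bfS^{(i)}$ likewise.
Stacking the matrices $\bfw_i\otimes\bfM^{(i)}$ gives a weighing matrix of weight $g\tau$, whose size has the required form.
Its rows $\bfw_i\otimes\bfM_+^{(i)}$ satisfy
\begin{equation*}
\frac{gb}{g\tau}\sum_i\bfw_i^\rmT\bfw_i^{}\otimes(\bfM_+^{(i)})^\rmT\bfM_+^{(i)}
=ga\bfI+\sum_i\bfw_i^\rmT\bfw_i^{}\otimes\bfS^{(i)}.
\end{equation*}
The matrices $\bfS^{(i)}$ have zero diagonals and disjoint supports, so the last sum is ternary with zero diagonal.
\end{proof}

We now come to the main result.

\begin{theorem}
\label{theorem.main}
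Let $p$ and $q$ be coprime odd positive integers with $p\equiv q\bmod4$.
Write $\frac{q-1}{p+q}=\frac ab$ in lowest terms, and suppose that $\binom ba$ is coprime to $pq$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
There are a positive integer $t$ and an infinite arithmetic progression $\calW$ with the following property.
For every $w\in\calW$, both $\frac wt$ and $u$ are multiples of $4$, and if Hadamard matrices of these two sizes exist, then there is a real Hadamard ETF with parameters~\eqref{equation.parameters}.
\item
If $p\equiv q\bmod8$, then real Hadamard ETFs with parameters~\eqref{equation.parameters} exist for infinitely many $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $K=p+q$ is coprime to $pq$.
Proposition~\ref{proposition.split}, with $R=pq$, gives a $(q,K)$-split weighing matrix $\bfM$.
Taking $g=K/b$, it also gives a $(q-1,K)$-split weighing matrix $\bfM'$.
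After tensoring with suitable matrices $\bfW_k$, we may assume that both have weight $Kt$, where $t\geq K$ is coprime to $pq$.
Let $m$ and $m'$ be their sizes.
By hypothesis, $m'$ is coprime to $pq$.

Write $m=m_0m_1$, where $m_0$ is coprime to $pq$ and $m_1$ divides $(pq)^j$ for some $j\geq1$.
Put $c=4tm_0m'$, and let $\calW$ consist of all sufficiently large $w$ for which $u$ is an integer and
\begin{equation}
\label{equation.progression}
w\equiv0\bmod c,\qquad u\equiv1\bmod(pq)^j.
\end{equation}
The conditions on $u$ say that $Kw+p-q\equiv pq\bmod(pq)^{j+1}$.
Since $cK$ is coprime to $pq$, the set $\calW$ is an arithmetic progression.
For $w\in\calW$, the number $\frac wt$ is a multiple of $4$, and so is $u$, because $p\equiv q\bmod4$.
Putting $v=Kw$, we also have
\begin{equation}
\label{equation.divisibility}
Kt\mid v,\qquad m'\mid v,\qquad m\mid v(u-1).
\end{equation}

We first construct a design.
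Take $v$ \textit{points}, $(qu-1)t$ \textit{positive labels} and $(pu+1)t$ \textit{negative labels}.
As is usual for resolvable designs, the labels will index parallel classes.
A \textit{placement} of $\bfM$ is an injection that sends its columns to points, the rows of $\bfM_+$ to positive labels, and the rows of $\bfM_-$ to negative labels.
It \textit{covers} the pairs of points that correspond to edges of the graph of $\bfM$, and the label-point pairs that correspond to nonzero entries of $\bfM$.
Placements of $\bfM'$ are defined in the same way.
We claim that there is a family of placements such that:
\begin{itemize}
\item
each point lies in exactly one placement of $\bfM'$ and exactly $u-1$ placements of $\bfM$;
\item
each pair of distinct points, and each label-point pair, is covered exactly once.
\end{itemize}

To see this, partition the points among $v/m'$ placements of $\bfM'$, and give all $v$ of their rows distinct labels.
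There are enough labels of each sign, by~\eqref{equation.counts} and the fact that $t\geq K$.
Let $G$ be the graph of all point-point and label-point pairs that remain uncovered.
Its three parts are the points, the positive labels and the negative labels.
Let $H$ be the graph of pairs covered by one placement of $\bfM$, with the corresponding parts.
It does not depend on $w$.

The parts of $G$ have sizes comparable to $v$, and only boundedly many edges have been removed at each vertex.
So condition~(i) of Proposition~\ref{proposition.Keevash} holds.
Each point of $H$ has degree vector $(pq,qt,pt)$.
By~\eqref{equation.counts}, each point of $G$ has degree vector
\begin{equation*}
\bigl(v-1-(q-1)(p+1),\ (qu-1)t-(q-1)t,\ (pu+1)t-(p+1)t\bigr)
=(u-1)(pq,qt,pt).
\end{equation*}
Each label of $H$ has degree vector $(Kt,0,0)$, while each label of $G$ has degree vector $(v,0,0)$ or $(v-Kt,0,0)$.
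The edge vector of $G$ is $v(u-1)/m$ times that of $H$.
Conditions~(ii) and~(iii) therefore follow from~\eqref{equation.divisibility}.
Proposition~\ref{proposition.Keevash} partitions $G$ into placements of $\bfM$, and the degree count shows that each point lies in $u-1$ of them.
This proves the claim.

We next assemble the Hadamard matrix.
Let $\bfN$ be the direct sum of one copy of $\bfM$ or $\bfM'$ for each placement.
It is a weighing matrix of weight $Kt$ and size $vu=n$.
Group its rows by label and its columns by point.
Among the $u$ columns at each point, list the one belonging to $\bfM'$ first.
Since every label-point pair is covered once, each block of $\bfN$ has exactly one nonzero entry.
In particular, each label has $\frac v{Kt}=\frac wt$ rows.

Let $\bfH_1$ and $\bfH_2$ be Hadamard matrices of sizes $\frac wt$ and $u$, signed so that the first row of $\bfH_2$ is $\bfone$.
Define
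\begin{equation*}
\bfH=(\bfI\otimes\bfH_1)\,\bfN\,(\bfI_v\otimes\bfH_2).
\end{equation*}
Up to sign, each block of $\bfH$ is a column of $\bfH_1$ times a row of $\bfH_2$, so every entry of $\bfH$ is $\pm1$.
Also, $\bfH\bfH^\rmT=\frac wt\cdot Kt\cdot u\,\bfI=n\bfI$.
Thus $\bfH$ is a Hadamard matrix.

Let $\bfPhi$ and $\bfN_+$ consist of the rows of $\bfH$ and $\bfN$ that have positive labels.
There are $(qu-1)t\cdot\frac wt=d$ of them, and
\begin{equation*}
\bfPhi^\rmT\bfPhi=w(\bfI_v\otimes\bfH_2)^\rmT\bfG(\bfI_v\otimes\bfH_2),
\qquad
\bfG:=\tfrac1t\bfN_+^\rmT\bfN_+^{}.
\end{equation*}
Regard $\bfG$ as a $v\times v$ array of blocks of size $u\times u$.
The columns at a given point belong to different placements, so each diagonal block of $\bfG$ is $\operatorname{diag}(q-1,q,\dotsc,q)$.
The corresponding block of $\bfPhi^\rmT\bfPhi$ is $w(qu\bfI-\bfJ)$.
Since every pair of points is covered once, each off-diagonal block of $\bfG$ has exactly one nonzero entry, which is $\pm1$.
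The corresponding block of $\bfPhi^\rmT\bfPhi$ has all of its entries equal to $\pm w$.
Hence every off-diagonal entry of $\bfPhi^\rmT\bfPhi$ has modulus $w$, and the columns of $\bfPhi$ form a real Hadamard ETF.
This proves~(a).

For~(b), we must find infinitely many $w\in\calW$ for which both Hadamard matrices exist.
Let $r$ range over the odd primes dividing $cKpq$.
The conditions~\eqref{equation.progression} determine the residue $u_r$ of $u$ modulo $r$:
it is $1$ if $r\mid pq$, and is $(p-q)/(pq)$ if $r\mid cK$.

We claim there is a Hadamard matrix of some size $h\equiv4\bmod8$ with $h\not\equiv0,u_r\bmod r$ for every such $r$.
By~(A), we may take $h=\ell_0+1$ for a prime $\ell_0\equiv3\bmod8$, or $h=2(\ell_0+1)$ for a prime $\ell_0\equiv1\bmod4$.
By Dirichlet's theorem, the first form attains any prescribed residues other than $1$ modulo the primes $r$, and the second attains any other than $2$.
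One of the two forms meets the requirement at $r=3$.
For either form, at most three residues are excluded at each $r\geq5$.
This proves the claim, and we fix such an $h$.

For large $s$, we seek $u=h(\ell+1)$ with $\ell$ prime and
\begin{equation*}
pqu\equiv p-q\bmod 2^scK,\qquad u\equiv1\bmod(pq)^j.
\end{equation*}
Since $\frac h4$ is coprime to $2cKpq$, these conditions define one residue class for $\ell$ modulo $2^{s-2}cK(pq)^j$.
Its members are odd because $8\mid p-q$, and are nonzero modulo each $r$ because $h\not\equiv u_r$.
By~(C), the class contains a prime $\ell=O(2^{3s})$, and by~(A) there is a Hadamard matrix of size $u$.

The corresponding $w=(pqu-p+q)/K$ is a positive multiple of $2^sc$, so it lies in $\calW$ when $s$ is large.
The number $\frac wt$ is divisible by $2^s$ and is $O(2^{3s})$, so its odd part is $O(2^{2s})$.
Since $\frac25\cdot2s<s$, fact~(B) gives a Hadamard matrix of size $\frac wt$ for all large $s$.
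Part~(a) now applies, and $w\to\infty$ as $s\to\infty$.
\end{proof}

For example, the types $(11,3)$, $(13,5)$ and $(1,9)$ have $\binom ba=7$, $36$ and $5$, respectively.
They give infinite families of real Hadamard ETFs whose redundancies tend to $\frac{14}3$, $\frac{18}5$ and $\frac{10}9$.
In fact, the theorem covers a dense set of ratios.

\begin{corollary}
\label{corollary.dense}
For every real number $\rho\geq1$, there is a sequence of real Hadamard ETFs with parameters~\eqref{equation.parameters} for which $w\to\infty$ and $\frac nd\to\rho$.
\end{corollary}

\begin{proof}
Let $0<a<b$ be coprime, with $b$ odd.
Choose an odd positive integer $g$ that is divisible by every odd prime up to $b$ and satisfies $g(b-2a)\equiv1\bmod4$.
There are arbitrarily large such $g$.
Put
\begin{equation*}
p=2g(b-a)-1,\qquad q=2ga+1.
\end{equation*}
Then $p\equiv q\bmod 8$ and $\frac{q-1}{p+q}=\frac ab$.
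No prime up to $b$ divides $pq$, so $pq$ is coprime to $\binom ba$.
Since $(b-a)q-ap=b$, it also follows that $p$ and $q$ are coprime.
Theorem~\ref{theorem.main}(b) gives real Hadamard ETFs whose redundancies tend to $\frac{2gb}{2ga+1}$.
This tends to $\frac ba$ as $g$ grows, and the fractions $\frac ba$ are dense in $[1,\infty)$.
\end{proof}

\subsection{Quasi-symmetric designs and codes that meet the Grey-Rankin bound}

A binary code is \textit{self-complementary} if it is closed under complementing all coordinates.
The Grey-Rankin bound says that such a code, with length $d$ and minimum distance $\Delta$, has at most $\frac{8\Delta(d-\Delta)}{d-(d-2\Delta)^2}$ words, provided the denominator is positive.
Applying~\cite[Theorem~3]{JasperMF14} and~\cite[Theorem~3]{FickusJMP17} to the ETFs above gives the following.

\begin{corollary}
For each triple $(d,n,w)$ realized by Theorem~\ref{theorem.main}, there exist:
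\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
a self-complementary binary code of length $d$, size $2n$ and minimum distance $\frac{d-w}2$, which meets the Grey-Rankin bound;
\item
a QSD with $d$ vertices, $n-1$ blocks of size $\frac{d-w}2$, and intersection numbers $\frac{d-3w}4$ and $\frac{d-w}4$.
\end{enumerate}
In particular, the ratios of size to length of codes meeting the Grey-Rankin bound are dense in $[2,\infty)$.
The ratios of blocks to vertices of these QSDs are dense in $[1,\infty)$.
\end{corollary}

Since our ETFs are Hadamard, the other $n-d$ rows of $\bfH$ also form a real flat ETF.
Statements~(a) and~(b) therefore hold with $n-d$ in place of $d$ as well.

\section{Miscellanea}

Theorem~\ref{theorem.main} does not cover every type, and each of its two hypotheses has a single purpose.
The condition on $\binom ba$ allows the $Kw$ points to be partitioned among copies of $\bfM'$.
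It can be replaced by the existence of any $(q-1,K)$-split weighing matrix whose weight and size are both coprime to $pq$.
The condition $p\equiv q\bmod4$ makes $u$ a multiple of $4$.
Without it, $u\equiv2\bmod4$, and for $u>2$ there is no real matrix $\bfH_2$.
We do not know whether there are infinitely many real flat ETFs of any one type with $p\not\equiv q\bmod4$.

Our examples are also very large, and we have made no attempt to estimate the least $w$ for a given type.
In particular, the method says nothing about small parameters such as $(d,n)=(42,288)$.

\begin{thebibliography}{99}

\bibitem{Bracken09}
C.~Bracken, Pseudo quasi-3 designs and their applications to coding theory, arXiv:0804.1740 (2008).

\bibitem{BrackenMW06}
C.~Bracken, G.~McGuire, H.~Ward, New quasi-symmetric designs constructed using mutually orthogonal Latin squares and Hadamard matrices, Des.\ Codes Cryptogr.\ 41 (2006) 195--198.

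\bibitem{Chang14}
M.-C.~Chang, Short character sums for composite moduli, J.\ Anal.\ Math.\ 123 (2014) 1--33.

\bibitem{CraigenHK97}
R.~Craigen, W.~H.~Holzmann, H.~Kharaghani, On the asymptotic existence of complex Hadamard matrices, J.\ Combin.\ Des.\ 5 (1997) 319--327.

\bibitem{FickusJMP17}
M.~Fickus, J.~Jasper, D.~G.~Mixon, J.~D.~Peterson, Hadamard equiangular tight frames, arXiv preprint (2017).

\bibitem{FickusMT12}
M.~Fickus, D.~G.~Mixon, J.~C.~Tremain, Steiner equiangular tight frames, Linear Algebra Appl.\ 436 (2012) 1014--1027.

\bibitem{Glazyrin26}
A.~Glazyrin, New constructions of optimal arrangements of $2d$ lines in $\mathbb{C}^d$, arXiv:2608.16116 (2026).

\bibitem{GoethalsS70}
J.~M.~Goethals, J.~J.~Seidel, Strongly regular graphs derived from combinatorial designs, Canad.\ J.\ Math.\ 22 (1970) 597--614.

\bibitem{Iwaniec74}
H.~Iwaniec, On zeros of Dirichlet's $L$ series, Invent.\ Math.\ 23 (1974) 97--104.

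\bibitem{JasperMF14}
J.~Jasper, D.~G.~Mixon, M.~Fickus, Kirkman equiangular tight frames and codes, IEEE Trans.\ Inform.\ Theory 60 (2014) 170--181.

\bibitem{JedwabLS23}
J.~Jedwab, S.~Li, S.~Simon, Constructions and restrictions for balanced splittable Hadamard matrices, Electron.\ J.\ Combin.\ 30 (2023).

\bibitem{Keevash18}
P.~Keevash, The existence of designs II, arXiv:1802.05900 (2018).

\bibitem{Keevash19}
P.~Keevash, Coloured and directed designs, in: Building Bridges II, Bolyai Soc.\ Math.\ Stud.\ 28, Springer, 2019.

\bibitem{KharaghaniS19}
H.~Kharaghani, S.~Suda, Balancedly splittable Hadamard matrices, Discrete Math.\ 342 (2019) 546--561.

\bibitem{McGuire97}
G.~McGuire, Quasi-symmetric designs and codes meeting the Grey-Rankin bound, J.\ Combin.\ Theory Ser.\ A 78 (1997) 280--291.

\bibitem{Multiplier26}
A new family of abelian difference sets disproving the multiplier conjecture, arXiv:2612.07668 (2026).

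\bibitem{Paley33}
R.~E.~A.~C.~Paley, On orthogonal matrices, J.\ Math.\ Phys.\ 12 (1933) 311--320.

\bibitem{StrohmerH03}
T.~Strohmer, R.~W.~Heath, Grassmannian frames with applications to coding and communication, Appl.\ Comput.\ Harmon.\ Anal.\ 14 (2003) 257--275.

\bibitem{SustikTDH07}
M.~A.~Sustik, J.~A.~Tropp, I.~S.~Dhillon, R.~W.~Heath, On the existence of equiangular tight frames, Linear Algebra Appl.\ 426 (2007) 619--635.

\bibitem{Welch74}
L.~R.~Welch, Lower bounds on the maximum cross correlation of signals, IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

\bibitem{Williamson44}
J.~Williamson, Hadamard's determinant theorem and the sum of four squares, Duke Math.\ J.\ 11 (1944) 65--81.

\end{thebibliography}
\end{document}
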